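\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\Nz}{\mathsf{N}_0}
\newcommand{\fs}{f_{\mathrm{s}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\title{Capacity of One-Bit Sampling with the Best Linear Front End}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian channel with a one-bit sampler of fixed rate is optimized over all linear front ends and all fixed thresholds. As the signal-to-noise ratio $s$ per sample vanishes, the capacity is $s/2-s^{5/3+o(1)}$ nats per sample. A filter and a symmetric hard-limiter achieve this, so the 2~dB quantization loss disappears already at Nyquist rate. For $s$ above a universal constant, the capacity is exactly that of antipodal signaling with hard decisions.
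\end{abstract}

\section{Introduction}
We ask how much can be communicated over the additive white Gaussian noise channel when the receiver obtains $\fs$ one-bit samples per second but may apply any linear processing before quantizing. We find this capacity exactly at high power. At low power we find its distance from the Shannon limit up to logarithmic factors.

Let the input have bandwidth $\WW$ and power $\PP$, and let the noise have double-sided spectral density $\Nz/2$. Without quantization, the capacity is $\WW\log(1+\PP/(\WW\Nz))$ nats per second \cite{shannon}. Its slope at $\PP=0$, the capacity per unit-cost, is $1/\Nz$. An ideal lowpass filter, a hard-limiter, and Nyquist sampling leave
\begin{equation}\label{eq:bsc}
\log 2-H_b\bigl(Q(\sqrt s)\bigr)
\end{equation}
nats per sample \cite{viterbi,singh}. Here $s$ is the signal-to-noise ratio, $H_b(\cdot)$ the binary entropy function, and $Q(\cdot)$ the Gaussian tail function. The capacity per unit-cost then drops to $2/(\pi\Nz)$, a loss of about 2~dB.

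Two remedies have been studied. The first is oversampling, whose benefit without noise goes back to Gilbert \cite{gilbert} and Shamai \cite{shamai}. Koch and Lapidoth \cite{kl10} showed that twice the Nyquist rate yields at least $0.747/\Nz$, and Zhang \cite{zhang} treated higher rates. The second is an asymmetric threshold. It restores the slope $1/\Nz$, but it requires flash signaling and unbounded thresholds, and the second derivative of the capacity at zero is $-\infty$ \cite{kl13}.

Both remedies keep the ideal lowpass filter. Yet once a quantizer follows, nothing guarantees that this filter is optimal, and noise correlation is known to affect the loss \cite{mezghani}. For unquantized samples, the filter was optimized by Chen, Eldar, and Goldsmith \cite{chen}. For one-bit samples, the optimization over linear combiners and thresholds was posed by Rini \emph{et al.}\ \cite{rini} and extended to processing across time by Khalili \emph{et al.}\ \cite{khalili}; see also \cite{bernardo}. These works give bounds, constant-gap approximations, and high-power limits. Sharp converses are difficult because the comparators may see arbitrarily correlated signals and noises.

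We prove two converses that hold for every such correlation and every input law. The first shows that the capacity per sample falls short of the Shannon limit $s/2$ by at least a constant times $s^{5/3}/\log(1/s)$. A time-invariant filter and a symmetric hard-limiter attain the exponent $5/3$, without flash signaling and without exceeding the Nyquist rate. The second converse shows that no front end improves on \eqref{eq:bsc} once $s$ exceeds a universal constant.

Section~\ref{sec:model} gives the model, and Section~\ref{sec:results} states the results. They are proved in Section~\ref{sec:proofs} and discussed in Section~\ref{sec:summary}.

\section{Channel Model}\label{sec:model}
The input $X(\cdot)$ is a random finite-energy signal, bandlimited to $\WW$ Hz. The noise $Z(\cdot)$ is white, Gaussian, and independent of the input. A \emph{linear front end} consists of nonzero finite-energy waveforms $a_k(\cdot)$ and real thresholds $\tau_k$, all fixed in advance. Its $k$-th comparator produces
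\begin{equation}\label{eq:model}
B_k=\sgn\left\{\int\bigl(X(t)+Z(t)\bigr)a_k(t)\,dt-\tau_k\right\},\qquad k=1,\ldots,m
\end{equation}
where $\sgn\{0\}=1$. This covers time-varying filters, filter banks, nonuniform sampling, and known dither. It also covers multilevel quantizers, if each threshold counts as one comparator. Thresholds that depend on earlier outputs are not allowed.

A \emph{filter receiver} is the special case $a_k(t)=h(k/\fs-t)$, $\tau_k=0$. The receiver of \cite{kl10} corresponds to the ideal lowpass filter $h$ with $\fs=4\WW$.

Since $m$ samples take $m/\fs$ seconds, we impose $\E\int X(t)^2dt\le m\PP/\fs$. The signal-to-noise ratio per sample is
\[
s\triangleq\frac{2\PP}{\Nz\fs}.
\]
After projecting onto the span of the waveforms and rescaling, \eqref{eq:model} becomes
\begin{equation}\label{eq:vector}
B_k=\sgn\{\ip{a_k}{X+Z}-\tau_k\},\qquad \E\|X\|^2\le sm
\end{equation}
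where the $a_k$ are unit vectors in a Euclidean space and $Z$ is a standard Gaussian vector. Both converses are proved for \eqref{eq:vector} and for every $m$. We write $\Pi_V$ for the orthogonal projection onto a subspace $V$.

\section{Channel Capacity at Low and High Power}\label{sec:results}
As in \cite{kl10}, capacity is defined through mutual information:
\[
C(\PP)\triangleq\varliminf_{m\to\infty}\ \sup\ \frac{\fs}{m}\,I(X;B_1^m)
\]
where $B_1^m=(B_1,\ldots,B_m)$ and the supremum is over all admissible inputs and all linear front ends. We define $C_h(\PP)$ in the same way for the filter receiver with a fixed filter $h$.

\begin{theorem}[Low Power]\label{thm:low}
Let $\fs\le2\WW$. There are universal constants $c_1,c_2,s_1>0$ such that, for $0<s\le s_1$,
\begin{equation}\label{eq:low}
\frac s2-c_2\,s^{5/3}\log^{3/2}\frac1s\ \le\ \sup_h\frac{C_h(\PP)}{\fs}\ \le\ \frac{C(\PP)}{\fs}\ \le\ \frac s2-c_1\frac{s^{5/3}}{\log(1/s)}.
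\end{equation}
For $\fs>2\WW$ the same holds with $c_2$ and $s_1$ depending on $\fs/\WW$.
\end{theorem}
\begin{proof}
See Section~\ref{sub:low}.
\end{proof}

Note that $\fs s/2=\PP/\Nz$. Using only part of the block gives $C_h(\lambda\PP)\ge\lambda C_h(\PP)$ for $0<\lambda<1$. Hence, at every sampling rate, fixed filter receivers have capacity per unit-cost arbitrarily close to $1/\Nz$. Moreover, at $R\downarrow0$ nats per sample, the least energy per bit is
\[
\Nz\log2\cdot\bigl(1+R^{2/3+o(1)}\bigr).
\]
Thus no linear front end approaches the Shannon limit with a positive wideband slope in the sense of \cite{verdu}.

\begin{theorem}[High Power]\label{thm:high}
There is a universal constant $s_0$ such that, for $s\ge s_0$,
\[
C(\PP)\le\fs\Bigl(\log2-H_b\bigl(Q(\sqrt s)\bigr)\Bigr).
\]
If $\fs\le2\WW$, then equality holds. It is achieved by antipodal signaling and the ideal lowpass filter of cutoff $\fs/2$.
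\end{theorem}
\begin{proof}
See Section~\ref{sub:high}.
\end{proof}

Three propositions enter the proofs. A random set $S\subseteq\{1,\ldots,m\}$ is \emph{$p$-spread} if $\Pr(T\subseteq S)\le p^{|T|}$ for every set $T$. The key step toward Theorem~\ref{thm:low} is to show that the comparators that resolve fine detail of $X+Z$ form a spread set. We can then apply a form of the spread lemma of \cite{alwz,fknp}. The following version is not new in substance, and its proof adapts that of Mossel, Niles-Weed, Sun, and Zadik \cite{mnsz}.

\begin{proposition}\label{prop:spread}
Let $S$ be $p$-spread with $0<p<1/4$. Let $R$ be the union of $r$ independent random sets, each containing every index independently with probability $4p$. Then $S$ and $R$ can be coupled so that $\E|S\setminus R|\le2^{-r}\,\E|S|$.
\end{proposition}
\begin{proof}
See Section~\ref{subsub:spread}.
\end{proof}

Theorem~\ref{thm:high} weighs two effects of nonorthogonal comparators: they reduce the entropy of the errors, and they increase the energy needed to control the outputs. The next two propositions serve to quantify these effects. In both, $A$ is a matrix with unit rows $a_1,\ldots,a_n$.

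\begin{proposition}\label{prop:entropy}
Let $B_k=\sgn\{u_k+\ip{a_k}{Z}\}$ with deterministic $u_k$, and let $\Pi$ be an orthogonal projection. Put $G'=A\Pi A^\T$, $v_k=1-G'_{kk}$, and $\omega_k=\min\{1,\,2v_k+4\sum_{j\ne k}(G'_{jk})^2\}$. Then
\[
H\bigl(B_1^n\bigm|(I-\Pi)Z\bigr)\ge\sum_{k=1}^n(1-\omega_k)H_b\bigl(Q(u_k)\bigr).
\]
\end{proposition}
\begin{proof}
See Section~\ref{subsub:entropy}.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $B_1,\ldots,B_n$ be arbitrary random signs. Put
\[
\hat B_k=\E[B_k|B_1^{k-1}],\quad \eta_k=B_k-\hat B_k,\quad D=\sum_k\E\hat B_k^2,\quad \Delta=n\log2-\log\det(I+AA^\T).
\]
There are a vector $w$, determined by $B_1^n$, and a number $\gamma\ge(\Delta-5D)/2$ such that
\begin{gather*}
\E[w_k|B_1^k]=0,\qquad 0\le B_k(\eta_k-w_k)\le2,\qquad k=1,\ldots,n,\\
\E\|w\|^2\le\gamma/64,\qquad \E\|A^\T(\eta-w)\|^2\le n-D-\gamma/8.
\end{gather*}
\end{proposition}
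\begin{proof}
See Section~\ref{subsub:dual}.
\end{proof}

\section{Proofs}\label{sec:proofs}
We begin with the propositions and then turn to the theorems. Constants implied by $O(\cdot)$ are universal.

\subsection{Auxiliary Results}

\subsubsection{Spread Sets}\label{subsub:spread}
We first prove Proposition~\ref{prop:spread} for $r=1$. Let $\pi$ be the law of $S$, take $R$ independent of $S$, and put $U=S\cup R$. The likelihood ratio of $U$ with respect to the law of $R$ is
\[
\Lambda(U)=\sum_{T\subseteq U}\pi(T)(4p)^{-|T|}.
\]
Draw $S'$ afresh from the conditional law of $S$ given $U$. This law assigns the mass $\pi(T)(4p)^{-|T|}/\Lambda(U)$ to each $T\subseteq U$. Since $\Pr(T\subseteq U|S)=(4p)^{|T\setminus S|}$,
\[
\E\bigl[4^{|S\cap S'|}\Lambda(U)\bigm|S\bigr]=\sum_T\pi(T)\,p^{-|S\cap T|}\le\sum_{J\subseteq S}p^{-|J|}\,\pi(\{T:T\supseteq J\})\le2^{|S|}.
\]
Now $\E\log\Lambda(U)$ is a relative entropy and hence nonnegative. Jensen's inequality therefore gives $\E|S\cap S'|\le\frac12\E|S|$. The set $S'$ has law $\pi$, and $S'\setminus R\subseteq S\cap S'$. Thus $(S',R)$ is the required coupling.

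The remainder $S'\setminus R$ is contained in $S$, which is independent of $R$. It is therefore $p$-spread conditionally on $R$. We can thus repeat the construction for the remainder, conditionally on the sets already drawn, and draw the next set from its conditional law in that coupling. Each new set is independent of the earlier ones, and each round halves the expected size of the remainder. This proves Proposition~\ref{prop:spread}. Note that the coupling depends measurably on $\pi$.

\subsubsection{Entropy of Correlated Signs}\label{subsub:entropy}
We use the Brownian representation of entropy, in the manner of Lehec's proof of the Brascamp--Lieb inequality \cite{lehec}. Let $W$ be a standard Brownian motion, let $F$ be a finite-valued function of $W_1$, and put $p_b(t,x)=\Pr(F=b|W_t=x)$. Applying It\^o's formula to $\sum_bp_b\log p_b$ gives
\begin{equation}\label{eq:follmer}
H(F|W_v)=\frac12\int_v^1\E\|\Sigma_t\|^2dt,\qquad \Sigma_t\triangleq\nabla\log p_F(t,W_t)=\frac{\E[W_1-W_t|F,W_t]}{1-t}.
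\end{equation}
The integrand equals $\E\sum_b\|\nabla p_b\|^2/p_b$. It is nondecreasing in $t$, because $(p_b,\nabla p_b)(t,W_t)$ is a martingale and $(p,g)\mapsto\|g\|^2/p$ is convex. Consequently,
\begin{equation}\label{eq:sdpi}
H(F|W_v)\ge(1-v)H(F).
\end{equation}

Let now $F=(F_k)_k$, where $F_k$ is a function of $\ip{e_k}{W_1}$ for a unit vector $e_k$. Put $\varrho_{jk}=\ip{e_j}{e_k}$ and $r_k=\sum_j\varrho_{jk}^2$. The vector in \eqref{eq:follmer} that belongs to $F_k$ alone is $\E[\Sigma_t|F_k,W_t]=\sigma_ke_k$. Given $W_t$, the scalar $\sigma_k$ is a zero-mean function of $\ip{e_k}{W_1}$. For $\Xi=\sum_k\sigma_ke_k/r_k$ we have $\E\ip{\Sigma_t}{\Xi}=\sum_k\E\sigma_k^2/r_k$ and
\[
\E\|\Xi\|^2\le\sum_{j,k}\varrho_{jk}^2\frac{\sqrt{\E\sigma_j^2\,\E\sigma_k^2}}{r_jr_k}\le\sum_k\frac{\E\sigma_k^2}{r_k}.
\]
The first inequality holds because the maximal correlation of a Gaussian pair is $|\varrho_{jk}|$, and the second because $xy\le(x^2+y^2)/2$. Expanding $\E\|\Sigma_t-\Xi\|^2\ge0$ and integrating over $t$ yields
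\begin{equation}\label{eq:bl}
H(F)\ge\sum_kH(F_k)/r_k.
\end{equation}

We apply \eqref{eq:bl}, conditionally on $(I-\Pi)Z$, to the bits with $v_k\le1/2$. Here $e_k=\Pi a_k/\|\Pi a_k\|$, so $r_k\le1+4\sum_{j\ne k}(G'_{jk})^2$. By \eqref{eq:sdpi} in one dimension, $H(B_k|(I-\Pi)Z)\ge(1-v_k)H_b(Q(u_k))$. Finally, $(1-v_k)/r_k\ge1-\omega_k$, and the other bits have $\omega_k=1$. This proves Proposition~\ref{prop:entropy}.

\subsubsection{A Sign-Preserving Correction}\label{subsub:dual}
We use ridge regression and its determinant identity, as is customary in online learning \cite{cesa}. For an index set $J$ and $j\notin J$, let $f$ minimize
\[
\Bigl\|a_j-\sum_{k\in J}f_ka_k\Bigr\|^2+\|f\|^2
\]
and denote the minimum by $1-\pi(j,J)$. Then $\pi(j,J)$ lies in $[0,1]$ and increases with $J$. With $b=\sum_{k\in J}f_ka_k$, the normal equations give $\pi(j,J)=\ip{a_j}{b}=\|b\|^2+\|f\|^2$. Therefore
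\begin{equation}\label{eq:ridge}
\|f\|^2\le\pi(j,J),\qquad \|a_j-b/8\|^2\le1-\pi(j,J)/8.
\end{equation}
If $G_J$ denotes the Gram matrix of $(a_k)_{k\in J}$, then the Schur complement formula gives
\begin{equation}\label{eq:det}
\det(I+G_{J\cup\{j\}})=\bigl(2-\pi(j,J)\bigr)\det(I+G_J).
\end{equation}

Start with $w=0$. At step $j=1,\ldots,n$, let $J_j$ consist of the indices $k<j$ for which $|\hat B_k|\le1/2$ and, currently, $|w_k|\le1/4$. Take the minimizer $f$ for $(j,J_j)$ and add $f_k\eta_j/8$ to $w_k$ for each $k\in J_j$. Write $\pi_j$ and $b_j$ for the corresponding $\pi$ and $b$, and put $\gamma=\sum_j\E[\pi_j\eta_j^2]$.

The set $J_j$ is determined by $B_1^{j-1}$, so the increments of $w$ are martingale differences. This gives $\E[w_k|B_1^k]=0$ and, by \eqref{eq:ridge}, $\E\|w\|^2\le\gamma/64$. Similarly, $A^\T(\eta-w)=\sum_j\eta_j(a_j-b_j/8)$ is a sum of orthogonal terms, and its second moment is at most $n-D-\gamma/8$. Each increment of $w_k$ has magnitude at most $1/4$, so $|w_k|\le1/2$. Also, $w_k=0$ whenever $|\hat B_k|>1/2$. Since $B_k\eta_k=1-B_k\hat B_k$, it follows that $0\le B_k(\eta_k-w_k)\le2$.

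It remains to bound $\gamma$. Let $J$ consist of the indices with $|\hat B_k|\le1/2$ whose final value satisfies $|w_k|\le1/4$. Chebyshev's inequality gives $\E[n-|J|]\le4D+\gamma/4$. A coordinate that exceeds $1/4$ in magnitude never moves again, so $J\cap\{1,\ldots,j-1\}\subseteq J_j$. By \eqref{eq:det},
\[
\Delta\le n\log2-\sum_{j\in J}\log(2-\pi_j)\le n-|J|+\sum_{j=1}^n\pi_j.
\]
Since $\E[\eta_j^2|B_1^{j-1}]=1-\hat B_j^2$, we have $\sum_j\E\pi_j\le\gamma+D$. Hence $\Delta\le5D+2\gamma$, which proves Proposition~\ref{prop:dual}.

\subsection{Proof of Theorem~\ref{thm:low}}\label{sub:low}
Throughout, $s$ is sufficiently small and $\ell=\log(1/s)$. The converse rests on a dichotomy. Either the comparators miss fine detail along most of the input, or much of the input energy lies in a small subspace that is cheap to describe. Both alternatives cost capacity. The last two subsections construct the filter receiver.

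\subsubsection{A Genie-Aided Receiver}
For the converse, put $\mathcal E=sm$ and
\[
\epsilon=\frac{s^{2/3}}{400\,\ell},\qquad \Gamma=10\sqrt\ell,\qquad \mu=\frac{\epsilon s}{\Gamma^2}+2s^2.
\]
Since $H_b(\mu)\sim\epsilon s/60$ as $s\downarrow0$, we have
\begin{equation}\label{eq:mu}
mH_b(\mu)\le\epsilon\mathcal E/50.
\end{equation}
Write $X+Z=Y'+Y''$, where, given $X$, the two terms are independent with laws $\mathcal N((1-\epsilon)X,(1-\epsilon)I)$ and $\mathcal N(\epsilon X,\epsilon I)$. Let $U_k=\ip{a_k}{X+Z}-\tau_k$.

A genie first reveals $Y'$. It then visits the comparators in order, maintaining a subspace $V$, initially $\{0\}$, on which the projection of $Y''$ has been revealed. At comparator $k$, let $b_k=a_k-\Pi_Va_k$. The record so far determines
\[
\hat U_k\triangleq U_k-\ip{b_k}{Y''}.
\]
If $b_k=0$, the genie moves on. Otherwise it puts $e_k=b_k/\|b_k\|$ and does the following.
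\begin{enumerate}
\item It announces whether $k$ is \emph{strong}, meaning that $\sqrt\epsilon\,|\ip{e_k}{X}|>\Gamma$.
\item If $k$ is strong, or if $|\hat U_k|\le2\Gamma\sqrt\epsilon\,\|b_k\|$, it \emph{opens} $k$: it reveals $\ip{e_k}{Y''}$ and adjoins $a_k$ to $V$.
\end{enumerate}

Given $X$ and the earlier record, $\ip{e_k}{Y''}$ has law $\mathcal N(\epsilon\ip{e_k}{X},\epsilon)$, because $e_k$ is determined by that record and is orthogonal to the directions already revealed. Call $k$ \emph{noisy} if this variable deviates from its mean by more than $\Gamma\sqrt\epsilon$. This has probability at most $2Q(\Gamma)\le s^2$. If $k$ is neither strong nor noisy, then
\begin{equation}\label{eq:close}
|U_k-\hat U_k|\le2\Gamma\sqrt\epsilon\,\|b_k\|.
\end{equation}
The opened directions are orthonormal, so at most $\epsilon\|X\|^2/\Gamma^2$ comparators are strong.

Let $\mathcal R$ be the complete record, and from now on let $V$ be the final subspace. If $b_k=0$ or $k$ is opened, then $\mathcal R$ determines $B_k$. Otherwise, by \eqref{eq:close}, $B_k=\sgn\{\hat U_k\}$ unless $k$ is noisy. Hence $H(B_1^m|\mathcal R)\le mH_b(\mu)$.

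We next expand $I(X;\mathcal R)$ by the chain rule. The vector $Y'$ contributes at most $(1-\epsilon)\mathcal E/2$. The announcements contribute at most $mH_b(\mu)$, by the concavity of $H_b$. The value revealed at step $k$ is the output of a scalar Gaussian channel and contributes at most $\frac\epsilon2\E[\ip{e_k}{X}^2\mathbf 1\{k\text{ opened}\}]$. Together with \eqref{eq:mu}, this gives
\[
I(X;B_1^m)\le\frac{1-\epsilon}2\mathcal E+\frac\epsilon2\E\|\Pi_VX\|^2+\frac{\epsilon\mathcal E}{25}.
\]
If $\E\|\Pi_VX\|^2\le\mathcal E/2$, we conclude that
\begin{equation}\label{eq:goal}
I(X;B_1^m)\le\mathcal E/2-\epsilon\mathcal E/5.
\end{equation}

\subsubsection{Describing the Opened Subspace}
We now prove \eqref{eq:goal} when $\E\|\Pi_VX\|^2>\mathcal E/2$. Put $p=4\Gamma\sqrt\epsilon$, and let $S$ be the set of opened comparators with $|U_k|\le p\|b_k\|$. By \eqref{eq:close}, every opened comparator outside $S$ is strong or noisy.

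We claim that $S$ is $p$-spread given $X$. Fix a set $T$. It can be contained in $S$ only if the vectors $(a_k)_{k\in T}$ are linearly independent. For $k\in T$, let $d_k$ be the distance from $a_k$ to the span of $\{a_j:j\in T,\ j<k\}$. These distances are deterministic. If $T\subseteq S$, then the earlier members of $T$ were opened before step $k$, so $\|b_k\|\le d_k$ and $|U_k|\le pd_k$. Given $X$, the vector $(U_k)_{k\in T}$ is Gaussian, and its covariance matrix has determinant $\prod_{k\in T}d_k^2$. Bounding its density by its maximum yields
\begin{equation}\label{eq:isspread}
\Pr(T\subseteq S|X)\le\prod_{k\in T}\frac{2pd_k}{\sqrt{2\pi}\,d_k}\le p^{|T|}.
\end{equation}

Apply Proposition~\ref{prop:spread} conditionally on $X$, with $r=\lceil3\ell\rceil$, so that $2^{-r}\le s^2$. The conditional law of the resulting set $R$ does not depend on $X$. Hence $R$ is independent of $X$. Let $F$ be the set of opened comparators outside $R$, and put $\Omega=(R,F)$. Counting the strong comparators, the noisy ones, and those in $S\setminus R$ gives $\E|F|\le\mu m$. Therefore
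\begin{equation}\label{eq:side}
I(X;\Omega)\le H(F)\le mH_b(\mu).
\end{equation}

Let $V_\Omega$ be the span of $\{a_k:k\in R\cup F\}$. It contains $V$, so $e\triangleq\E\|\Pi_{V_\Omega}X\|^2$ lies in $[\mathcal E/2,\mathcal E]$. Its expected dimension is at most $(4pr+\mu)m\le n\triangleq5prm$. As $s\downarrow0$, the ratio $\epsilon n/\mathcal E$ tends to $3/40$. Thus $\mathcal E\le n\le\mathcal E/(8\epsilon)$.

Let $\tilde Y=X+\tilde Z$, where $\tilde Z$ is standard Gaussian and independent of $(X,\Omega)$. Then
\[
I(X;\tilde Y|\Omega)\le\frac n2\log\Bigl(1+\frac en\Bigr)+\frac{\mathcal E-e}2\le\frac{\mathcal E}2-\frac{e^2}{8n}\le\frac{\mathcal E}2-\frac{\epsilon\mathcal E}4.
\]
The first inequality applies the Gaussian capacity bound on $V_\Omega$ and on its complement, and then uses that $(n,e)\mapsto n\log(1+e/n)$ is concave and increasing. The second uses $\log(1+x)\le x-x^2/4$ on $[0,1]$. Since
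\[
I(X;B_1^m)\le I(X;\tilde Y)\le I(X;\Omega)+I(X;\tilde Y|\Omega),
\]
the bound \eqref{eq:goal} follows from \eqref{eq:side} and \eqref{eq:mu}. This proves the right-most inequality in \eqref{eq:low}, with $c_1=1/2000$.

\subsubsection{Sawtooth Thresholds}
For the lower bound we may assume $\fs\le2\WW$. Otherwise we keep only every $\lceil\fs/(2\WW)\rceil$-th sample, which changes only the constants. With input and filter bandlimited to $\fs/2$, the Sampling Theorem reduces the filter receiver to
\[
B_i=\sgn\{(h*(x+z))_i\}
\]
where $h$ is any square-summable sequence and the $z_i$ are independent standard Gaussians.

We first allow periodic thresholds. That a periodic dither gives an error quadratic in the sampling interval is known for bounded signals \cite{cdl}. We need a Gaussian version, which we obtain by Bennett's Fourier method \cite{bennett}. In this and the next subsection, let
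\[
M=\lceil s^{-1/3}\rceil,\quad J=\lceil4\ell\rceil,\quad L=MJ,\quad \Gamma=4\sqrt\ell,\quad \rho=Ls(1-s)\le1.
\]
Put $g_i=L^{-1/2}\sinc(i/L)$, where $\sinc(t)=\sin(\pi t)/(\pi t)$. The shifts of $g$ by multiples of $L$ are orthonormal. For independent standard Gaussian symbols $\xi_j$, define
\[
x_i=\sqrt\rho\sum_j\xi_jg_{i-jL},\qquad y=g*(x+z).
\]
Then $y$ is stationary and Gaussian, with autocovariance $(1+\rho)\sinc(i/L)$. Let $\Theta$ be independent and uniform on $[0,1)$, and put
\[
\tau_i=\Gamma\bigl(2\operatorname{frac}(i/M+\Theta)-1\bigr),\qquad B_i^*=\sgn\{y_i-\tau_i\}.
\]
For $|t|<1$ we have $\sgn\{t\}=2t+1-2\operatorname{frac}(t)$. Hence
\begin{equation}\label{eq:saw}
\Gamma B_i^*+\tau_i=y_i+\Gamma q_i+o_i,\qquad q_i\triangleq1-2\operatorname{frac}\Bigl(\frac{y_i-\tau_i}{2\Gamma}\Bigr)
\end{equation}
where $|o_i|\le4|y_i|\mathbf 1\{|y_i|\ge\Gamma\}$, so that $\E o_i^2=O(s^2)$.

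The function $1-2\operatorname{frac}(t)$ has mean zero and Fourier coefficients of modulus $1/(\pi|k|)$. Averaging over $\Theta$ and then over $y$ gives
\[
\E[q_0q_i]=\sum_{k\ge1}\frac{2\cos(2\pi ki/M)}{\pi^2k^2}\,e^{-\lambda_k(1-\sinc(i/L))},\qquad \lambda_k\triangleq(1+\rho)\frac{\pi^2k^2}{\Gamma^2}.
\]
The exponential is the characteristic function, at $2\pi i/L$, of a sum $\Xi_k$ of $\mathrm{Poisson}(\lambda_k)$ many independent variables uniform on $[-\frac12,\frac12]$. The power of $q$ in the band $|f|\le1/(2L)$ is therefore
\[
\sum_{k\ge1}\frac{2p_k}{\pi^2k^2},\qquad p_k\triangleq\Pr\bigl(\operatorname{dist}(\Xi_k+kJ,\,L\mathbb Z)\le\tfrac12\bigr).
\]
For $k\le M/2$, this event forces $|\Xi_k|\ge kJ/2$. Since $\E e^{\pm\Xi_k/k}\le e^{\lambda_k/k^2}\le2$, we get $p_k\le4e^{-J/2}\le4s^2$. For $k>M/2$ we use the Fej\'er kernel of order $L$, which is at least $4L/\pi^2$ on the band. With $1-\sinc(t)\ge t^2$ for $|t|\le1$, it gives
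\[
p_k\le\frac{\pi^2}{4L}\sum_{|i|<L}e^{-\lambda_ki^2/L^2}=O\Bigl(\frac1L+\frac\Gamma k\Bigr)=O\Bigl(\frac\Gamma M\Bigr).
\]
The in-band power of $q$ is thus $O(\Gamma/M^2)$.

Ideal lowpass filtering of \eqref{eq:saw}, understood as a spectral projection in mean square, leaves $y$ unchanged. It hence produces a function $\hat y_0$ of $(B^*,\Theta)$ with
\[
\E(\hat y_0-y_0)^2<d,\qquad d=O(\Gamma^3/M^2)=O(s^{2/3}\ell^{3/2}).
\]
The variable $\xi_0-\sqrt\rho\,y_0/(1+\rho)$ has variance $1/(1+\rho)$ and is independent of $(y,\Theta)$. So $\sqrt\rho\,\hat y_0/(1+\rho)$ estimates $\xi_0$ with mean squared error strictly below
\[
d^*\triangleq\frac{1+\rho d}{1+\rho}.
\]
Fix a value of $\Theta$ for which this remains true. By martingale convergence, some function of finitely many $B_i^*$ also has error strictly below $d^*$. Since $M$ divides $L$, its shifts estimate every $\xi_j$ equally well.

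\subsubsection{Choosing a Filter}
We now let the transmitter supply the thresholds through a weak pilot, which the filter amplifies. Let $c$ be the sequence that equals $1/N$ at $0,M,\ldots,(N-1)M$ and vanishes elsewhere. Then $c*\tau=\tau$ and $\|c\|^2=1/N$. With $n=\lfloor m/L\rfloor$, choose
\[
h=g+N^{1/4}c,\qquad x_i^{(m)}=\sqrt\rho\sum_{j=1}^n\xi_jg_{i-jL}-N^{-1/4}\tau_i\mathbf 1\{1\le i\le m\}.
\]
The expected energy is at most $\rho n+N^{-1/2}\Gamma^2m$, which is below $sm$ for large $N$.

For $NM\le i\le m$, the input to the hard-limiter differs from $y_i-\tau_i$ by three terms:
\begin{enumerate}
\item the omitted symbols $\xi_j$, $j\notin\{1,\ldots,n\}$, whose contribution has an average mean square that vanishes as $m\to\infty$;
\item the data and noise filtered by $N^{1/4}c$, of mean square at most $2N^{-1/2}$;
\item the pilot filtered by $g$, of total energy at most $N^{-1/2}L\Gamma^2m$.
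\end{enumerate}
Since $y_i$ has a bounded density, the expected fraction of indices with $B_i\ne B_i^*$ vanishes as first $m$ and then $N$ tends to infinity. Our estimator is bounded and uses finitely many bits. For some fixed $N$ and all large $m$, it therefore recovers $\xi_1,\ldots,\xi_n$ from $B_1^m$ with average squared error at most $d^*$. The Gaussian rate-distortion bound gives $I(X;B_1^m)\ge\frac n2\log(1/d^*)$, and so
\begin{equation}\label{eq:ach}
\frac{C_h(\PP)}{\fs}\ge\frac1{2L}\log\frac{1+\rho}{1+\rho d}\ge\frac s2(1-s-Ls-d).
\end{equation}
Both $Ls$ and $d$ are $O(s^{2/3}\ell^{3/2})$. The proof of Theorem~\ref{thm:low} is complete.

\subsection{Proof of Theorem~\ref{thm:high}}\label{sub:high}
Achievability is \eqref{eq:bsc}. For the converse, let $\phi$ be the standard Gaussian density and put
\[
\alpha=\sqrt s,\qquad \psi(u)=H_b(Q(u)),\qquad \beta=-\frac{\psi'(\alpha)}{2\alpha}.
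\]
As $\alpha\to\infty$, we have $\beta\sim\alpha\phi(\alpha)/4$ and $\psi(\alpha)\sim2\beta$ (Appendix~\ref{app}). It suffices to show, for $\alpha$ above a universal constant, that
\begin{equation}\label{eq:lagrange}
I(X;B_1^m)-\beta\,\E\|X\|^2\le m\bigl(\log2-\psi(\alpha)-\beta\alpha^2\bigr).
\end{equation}
We write $u_k=\ip{a_k}{X}-\tau_k$. We shall use twice that a random sign of mean $x$ has entropy at most $\log2-x^2/2$.

\subsubsection{Comparators with Small Margins}
Put $\alpha'=\alpha-10(\log\alpha)/\alpha$, and call comparator $k$ \emph{weak} if $\Pr(|u_k|<\alpha')>\alpha^{-2}$. For such $k$, the function $F(z)=\E[B_k|\ip{a_k}{Z}=z]$ satisfies $F(z)-F(-z)\ge2\alpha^{-2}$ for $z\ge\alpha'$. Since $\alpha^{-4}Q(\alpha')\sim4\beta\alpha^4$,
\begin{equation}\label{eq:weak}
H\bigl(B_k\bigm|\ip{a_k}{Z}\bigr)\le\log2-\alpha^{-4}Q(\alpha')\le\log2-\beta\alpha^4.
\end{equation}

Suppose that $N$ comparators are weak, and label the others $1,\ldots,n$, where $n=m-N$. Let $A$, $\hat B$, $\eta$, $D$, $\Delta$, $w$, and $\gamma$ be as in Proposition~\ref{prop:dual} for these $n$ comparators. Let $\Pi$ project onto the vectors that are orthogonal both to all weak $a_k$ and to all eigenvectors of $A^\T A$ with eigenvalue above $2$. Put $\mathcal H=(X,(I-\Pi)Z)$. Giving the receiver $(I-\Pi)Z$, which is independent of $X$, and using \eqref{eq:weak} yields
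\begin{equation}\label{eq:split}
I(X;B_1^m)\le N(\log2-\beta\alpha^4)+n\log2-D/2-H(B_1^n|\mathcal H).
\end{equation}

Let $G'$, $v_k$, and $\omega_k$ be as in Proposition~\ref{prop:entropy}, and put $K=G'-I$. Then $\|G'\|\le2$. We claim that
\begin{equation}\label{eq:defect}
\sum_kv_k+\|K\|_F^2=O(\Delta+N)
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Indeed, the eigenvalues $\lambda$ of $AA^\T$ sum to $n$, so
\[
\Delta=\sum_\lambda\Bigl(\frac{\lambda-1}2-\log\frac{1+\lambda}2\Bigr).
\]
Each summand is at least a positive constant times $(\lambda-1)^2$ if $\lambda\le2$, and times $\lambda$ if $\lambda>2$. This proves \eqref{eq:defect} for the matrix obtained from $AA^\T$ by setting its eigenvalues above $2$ to zero. That matrix exceeds $G'$ by a positive semidefinite matrix of rank at most $N$ and norm at most $2$, and \eqref{eq:defect} follows.

\subsubsection{Bounding the Conditional Entropy}
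Let $\bar u$ denote $u$ clipped to $[-\alpha-1,\alpha+1]$, and put $\delta=|\bar u|-\alpha$. Appendix~\ref{app} establishes that, for all real $u$,
\begin{equation}\label{eq:minorant}
\psi(u)\ge\psi^*(u)\triangleq\psi(\alpha)-2\alpha\beta\delta+2\beta\delta^2=\psi(\alpha)+\beta(\alpha^2-\bar u^2+3\delta^2).
\end{equation}
For $k\le n$ we have $\E\max\{-\delta_k,0\}\le(10\log\alpha+1)/\alpha$. As $-\alpha\le\delta_k\le1$, this gives $\E\psi^*(u_k)\le O(\beta\log\alpha)$.

For random vectors, write $(x,y)=\E\ip{x}{y}$ and $|x|^2=(x,x)$. We apply Proposition~\ref{prop:entropy} given $X$, and then \eqref{eq:minorant} and \eqref{eq:defect}, to obtain
\begin{equation}\label{eq:condent}
H(B_1^n|\mathcal H)\ge n\bigl(\psi(\alpha)+\beta\alpha^2\bigr)-\beta\bigl(|\bar u|^2-3|\delta|^2\bigr)-O(\beta\log\alpha)(\Delta+N).
\end{equation}
Here and below, $u$, $\bar u$, $\delta$, and $B$ denote vectors indexed by $1,\ldots,n$.

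\subsubsection{Bounding the Energy}
We shall show that
\begin{equation}\label{eq:energy}
|X|^2\ge|\bar u|^2-3|\delta|^2+\frac{\alpha^2}{32}\Delta-5\alpha^2D-O(\Delta+N).
\end{equation}
Put $\kappa=\alpha/(1-2Q(\alpha))\in[\alpha,\alpha+1]$, and decompose
\[
\kappa B_k=\theta_k+t_k+\nu_k
\]
as follows. First, $\theta_k=\kappa\E[B_k|X]=\kappa(1-2Q(u_k))$. Next, $\nu_k=\kappa(B_k-\E[B_k|\mathcal H])$ if $v_k\le1/2$, and $\nu_k=0$ otherwise. Finally, $t_k$ is the remainder. The three terms are orthogonal, and $t$ and $\nu$ have mean zero given $X$. Because $1-2Q$ is odd and is concave on $[0,\infty)$, the number $\theta_k$ lies between $\bar u_k$ and $\alpha\sgn\{u_k\}$. Hence $\rho\triangleq\bar u-\theta$ satisfies $|\rho|\le|\delta|$.

Since comparator $k$ is not weak,
\[
\E(\kappa B_k-\theta_k)^2\le\kappa^2\bigl(\alpha^{-2}+4Q(\alpha')\bigr)\le2.
\]
It follows that $\E t_k^2\le4v_k$. This is immediate if $v_k>1/2$, and otherwise follows from the Gaussian maximal correlation.

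Given $\mathcal H$, the $\nu_k$ with $v_k\le1/2$ are zero-mean functions of the Gaussian variables $\ip{a_k}{\Pi Z}$. The correlation matrix of these variables has norm at most $4$, and its off-diagonal entries have magnitude at most $2|K_{jk}|$. By Schur's product theorem, its entrywise powers also have norm at most $4$. Expanding in Hermite polynomials thus gives $\E\nu\nu^\T\preceq8I$, and $|\E\nu_j\nu_k|\le4|K_{jk}|$ for $j\ne k$. By \eqref{eq:defect}, each of
\begin{equation}\label{eq:small}
|t|^2,\qquad |K\nu|^2,\qquad (\nu,K\nu)
\end{equation}
is $O(\Delta+N)$ in magnitude.

We test $X+\Pi A^\T\nu$ against $A^\T y$, where
\[
y=\kappa(\eta-w)=\kappa B-z,\qquad z\triangleq\kappa(\hat B+w).
\]
By Proposition~\ref{prop:dual}, $|z|^2\le\kappa^2(D+\gamma/64)$. Expanding $|X+\Pi A^\T\nu-A^\T y|^2\ge0$, and using $\E[\nu|X]=0$ and $\E y=0$, gives
\begin{equation}\label{eq:test}
|X|^2\ge2(y,u+G'\nu)-|A^\T y|^2-|\nu|^2-(\nu,K\nu).
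\end{equation}
With $e\triangleq K\nu-t$, we have $u+G'\nu=(u-\bar u)+\kappa B+(\rho+e)$. We treat these three parts in turn.

First, $0\le B_ky_k\le2\kappa$. So $y_k(u_k-\bar u_k)$ can be negative only if $|u_k|>\alpha+1$ and $B_k\ne\sgn\{u_k\}$. Given $X$, the latter event has probability $Q(|u_k|)$. Since $xQ(x)\le\phi(x)$,
\[
2(y,u-\bar u)\ge-4\kappa\phi(\alpha)\sum_k\Pr(\delta_k=1)\ge-|\delta|^2.
\]
Second, $(y,\kappa B)=\kappa^2(n-D)$. Proposition~\ref{prop:dual} and $\kappa^2n\ge|\theta|^2+|\nu|^2$ therefore give
\[
2(y,\kappa B)-|A^\T y|^2-|\nu|^2\ge|\theta|^2-\kappa^2D+\kappa^2\gamma/8.
\]
Third, $(\kappa B,\rho)=(\theta,\rho)$, and $(\kappa B,e)=(t,e)+(\nu,K\nu)$. By \eqref{eq:small} and the bound $2(z,\rho+e)\le2|z|^2+|\rho|^2+|e|^2$,
\[
2(y,\rho+e)\ge2(\theta,\rho)-|\rho|^2-2|z|^2-O(\Delta+N).
\]
We insert these estimates in \eqref{eq:test} and use $|\theta|^2+2(\theta,\rho)=|\bar u|^2-|\rho|^2$. The result is
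\[
|X|^2\ge|\bar u|^2-3|\delta|^2+\tfrac3{32}\kappa^2\gamma-3\kappa^2D-O(\Delta+N).
\]
Since $\gamma\ge(\Delta-5D)/2$, this proves \eqref{eq:energy}.

By \eqref{eq:split}, \eqref{eq:condent}, and \eqref{eq:energy}, the left-hand side of \eqref{eq:lagrange} exceeds the right-hand side by at most
\[
-\bigl(\beta\alpha^4-\beta\alpha^2-\psi(\alpha)\bigr)N-\Bigl(\frac12-5\beta\alpha^2\Bigr)D-\frac{\beta\alpha^2}{32}\Delta+O(\beta\log\alpha)(\Delta+N).
\]
The quantities $N$, $D$, and $\Delta$ are nonnegative, and for large $\alpha$ each has a negative total coefficient. This proves \eqref{eq:lagrange} and hence Theorem~\ref{thm:high}.

\section{Summary and Conclusion}\label{sec:summary}
We compared all linear front ends at the same number of one-bit samples per second. At high power, every sample should be spent on a new signal dimension, and no filter, sampling pattern, or choice of thresholds improves on \eqref{eq:bsc}. At low power, the optimal exponent is attained by spending about $s^{-1/3}$ samples on each dimension. The 2~dB loss then vanishes at any fixed sampling rate, even with a symmetric hard-limiter. A relative loss of $s^{2/3+o(1)}$ remains and cannot be avoided.

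The exponent depends on the thresholds being fixed in advance, an assumption that enters through \eqref{eq:isspread}. A Gaussian sample can be quantized with $L$ thresholds to squared error $O(L^{-2})$ \cite{panter}. If all thresholds are tested, the computation in \eqref{eq:ach} gives a gap of $O(s^{5/3})$ to the Shannon limit. If they are searched by bisection, it gives $O(s^2\log(1/s))$.

Several questions remain. The two sides of \eqref{eq:low} differ by logarithmic factors. Our proof yields a large value of $s_0$, which we have not computed, and the capacity at intermediate powers is open. Finally, our filter depends on the power and has very narrow resonances. We do not know how closely filters of moderate complexity can approach \eqref{eq:low}.

\appendix
\section{Appendix to Section~\ref{sub:high}}\label{app}
We verify \eqref{eq:minorant} for large $\alpha$. By symmetry, let $u\ge0$. Differentiation gives
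\[
\psi'=-\phi\log\frac{1-Q}Q,\qquad \psi''=u\phi\log\frac{1-Q}Q-\frac{\phi^2}{Q(1-Q)}.
\]
As $u\to\infty$, we have $Q(u)\sim\phi(u)/u$, and so
\[
\psi(u)\sim u\phi(u)/2,\qquad \psi'(u)\sim-u^2\phi(u)/2,\qquad \psi''(u)\sim u^3\phi(u)/2.
\]
Fix $u_0\ge2$ such that $\psi''(u)\ge u^3\phi(u)/3$ for $u\ge u_0$. This lower bound is decreasing, and at $\alpha+1/\alpha$ it is asymptotic to $4\alpha^2\beta/(3e)$. Hence $\psi''\ge\alpha^2\beta/3$ on $[u_0,\alpha+1/\alpha]$.

Put $\Phi(x)=\psi(\alpha+x)-\psi(\alpha)+2\alpha\beta x$, so that $\Phi(0)=\Phi'(0)=0$. Then $\Phi(x)\ge\alpha^2\beta x^2/6$ for $u_0-\alpha\le x\le1/\alpha$. By convexity, $\Phi(x)\ge\alpha x\,\Phi(1/\alpha)\ge\alpha\beta x/6$ for $1/\alpha\le x\le1$. Both bounds are at least $2\beta x^2$, which proves \eqref{eq:minorant} on $[u_0,\alpha+1]$.

For $u<u_0$, we have $\psi(u)\ge\psi(u_0)$, whereas $\psi^*(u)=O(\alpha^2\beta)$ tends to zero. For $u>\alpha+1$, we have $\psi^*(u)=\psi(\alpha)-2\alpha\beta+2\beta<0$. Thus \eqref{eq:minorant} holds for all $u$.

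\begin{thebibliography}{99}
\bibitem{shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, 1948.
\bibitem{viterbi} A.~J. Viterbi and J.~K. Omura, \emph{Principles of Digital Communication and Coding}. McGraw-Hill, 1979.
\bibitem{singh} J.~Singh, O.~Dabeer, and U.~Madhow, ``On the limits of communication with low-precision analog-to-digital conversion at the receiver,'' \emph{IEEE Trans. Commun.}, vol.~57, 2009.
\bibitem{gilbert} E.~N. Gilbert, ``Increased information rate by oversampling,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.
\bibitem{shamai} S.~Shamai (Shitz), ``Information rates by oversampling the sign of a bandlimited process,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{kl10} T.~Koch and A.~Lapidoth, ``Increased capacity per unit-cost by oversampling,'' arXiv:1008.5393, 2010.
\bibitem{zhang} W.~Zhang, ``A general framework for transmission with transceiver distortion and some applications,'' arXiv:1012.1539, 2010.
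\bibitem{kl13} T.~Koch and A.~Lapidoth, ``At low SNR, asymmetric quantizers are better,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{mezghani} A.~Mezghani and J.~A. Nossek, ``Capacity lower bound of MIMO channels with output quantization and correlated noise,'' \emph{IEEE Int. Symp. Inf. Theory}, 2012.
\bibitem{chen} Y.~Chen, Y.~C. Eldar, and A.~J. Goldsmith, ``Shannon meets Nyquist: Capacity of sampled Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{rini} S.~Rini, L.~Barletta, Y.~C. Eldar, and E.~Erkip, ``A general framework for MIMO receivers with low-resolution quantization,'' arXiv:1702.08133, 2017.
\bibitem{khalili} A.~Khalili, F.~Shirani, E.~Erkip, and Y.~C. Eldar, ``MIMO networks with one-bit ADCs: Receiver design and communication strategies,'' arXiv:2112.02128, 2021.
\bibitem{bernardo} N.~I. Bernardo, J.~Zhu, Y.~C. Eldar, and J.~Evans, ``Capacity bounds for one-bit MIMO Gaussian channels with analog combining,'' arXiv:2204.04033, 2022.
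\bibitem{verdu} S.~Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, ``Improved bounds for the sunflower lemma,'' \emph{Ann. of Math.}, vol.~194, 2021.
\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, ``Thresholds versus fractional expectation-thresholds,'' \emph{Ann. of Math.}, vol.~194, 2021.
\bibitem{mnsz} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, ``A second moment proof of the spread lemma,'' arXiv:2209.11347, 2022.
\bibitem{lehec} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~49, 2013.
\bibitem{cesa} N.~Cesa-Bianchi, A.~Conconi, and C.~Gentile, ``A second-order perceptron algorithm,'' \emph{SIAM J. Comput.}, vol.~34, 2005.
\bibitem{cdl} Z.~Cvetkovi\'c, I.~Daubechies, and B.~F. Logan, ``Single-bit oversampled A/D conversion with exponential accuracy in the bit rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
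\bibitem{bennett} W.~R. Bennett, ``Spectra of quantized signals,'' \emph{Bell Syst. Tech. J.}, vol.~27, 1948.
\bibitem{panter} P.~F. Panter and W.~Dite, ``Quantization distortion in pulse-count modulation with nonuniform spacing of levels,'' \emph{Proc. IRE}, vol.~39, 1951.
\end{thebibliography}

\end{document}
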